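\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,hyperref,cite}

\newcommand{\w}{\wedge}
\newcommand{\nn}{\nonumber}
\renewcommand{\d}{{\rm d}}
\newcommand{\Ric}{{\cal R}}
\newcommand{\hR}{\hat{\cal R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\bt}{\bar\theta}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\heis}{\mathfrak{heis}_3}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vol}{{\rm vol}}
\numberwithin{equation}{section}

\title{\bf Classical de Sitter with parallel sources:\\ down to three algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
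\maketitle

\begin{abstract}
\noindent
We consider type II supergravities on group manifolds, with constant fluxes and smeared, parallel $D_p$-branes and orientifold $O_p$-planes. De Sitter solutions are conjectured not to exist in this setting, but known no-go theorems leave open a region of parameter space for $p=4,5,6$. We rewrite the equations on a T-dual Lie algebra, where the Bianchi identities provide an invariant trivector. Its normal forms reduce the problem to a short list of cases, which we treat for an arbitrary left-invariant metric. In four dimensions, we exclude de Sitter solutions on all group manifolds for $p=4,5$. We also exclude them for $p=6$, unless the algebra is $\so(4)$, $\so(3,1)$ or $\so(2,2)$. In particular, no solvmanifold admits one. For these three algebras we exclude backgrounds with a rotational symmetry, while the others remain open. In five and six dimensions, the no-go theorem has no exception.
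\end{abstract}

\tableofcontents

\section{Introduction}

Whether string theory admits de Sitter backgrounds is a central question of the swampland program \cite{Obied:2018sgi}. It takes a sharp form in the classical regime, where a candidate must first solve the equations of ten-dimensional (10d) type II supergravity with $D_p$-branes and orientifold $O_p$-planes; see \cite{Andriot:2026review} for a recent review. Most searches take the compact space to be a group manifold, the fluxes to be constant and the sources to be smeared. The equations are then algebraic. De Sitter solutions of this kind have been found \cite{Caviezel:2008tf, Danielsson:2011au, Andriot:2022way}, always with several sets of intersecting sources.

This paper is about the simplest configuration, in which all sources are parallel. It leads to half-maximal gauged supergravity. Andriot conjectured that it has no de Sitter solution (conjecture 1 of \cite{Andriot:2019wrs}), and the numerical searches of \cite{Andriot:2022way} found none. The conjecture is also an input to the argument of \cite{Andriot:2022xjh} that classical de Sitter space-times have dimension $d\leq 4$. To our knowledge, it has not been proved on group manifolds for any of $p=4,5,6$.

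\subsection*{Known constraints on parallel sources}

Traces of the Einstein equation, the dilaton equation and the sourced Bianchi identity give a series of no-go theorems in $d=4$ \cite{Maldacena:2000mw, Hertzberg:2007wc, Wrase:2010ew, Andriot:2016xvq}, extended to other dimensions in \cite{VanRiet:2011yc, Andriot:2022xjh}. For $d\geq 4$ and a single size $p$, they exclude $p=d-1$ and $p\geq 7$; see (2.20) and (2.36) of \cite{Andriot:2022xjh}. This leaves
\begin{equation}
4\leq d\leq p\leq 6 \ . \label{range}
\end{equation}

The closest work to ours is \cite{Andriot:2018ept}. It treats group manifolds in $d=4$ through the ratio
\begin{equation}
\lambda=-\frac{f^b{}_{ia}\, f^i{}_{ba}}{\frac12 f^i{}_{ab}\,f^i{}_{ab}} \ , \label{lambda}
\end{equation}
where $i$ is summed over the internal directions parallel to the sources and $a,b$ over the transverse ones. It is shown there that a de Sitter solution needs $0<\lambda<1$. Inside this window lies a ``stability island'', $\lambda<1/10$ for $p=4,5$ and $\lambda<1/17$ for $p=6$, where any solution would pass three necessary stability tests. Since $\lambda$ depends on the metric, the consequences for Lie algebras were drawn only in a standard basis, and a class of solvmanifolds was singled out as promising. Further equations were examined in \cite{Andriot:2019wrs} without closing the window.

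On the gauged supergravity side, the semi-simple gaugings known to have de Sitter extrema were shown not to arise from these compactifications \cite{Dibitetto:2010rg}. The $SO(3)$-invariant vacua of geometric $O_6$ compactifications were classified in \cite{Dibitetto:2011gm}, with no de Sitter one among them. For $d=5,6$, a scan of group manifolds was proposed in \cite{VanRiet:2011yc}, and solutions were argued to be unlikely in \cite{Andriot:2022xjh}.

\subsection*{The present work: a dual algebra and its invariant trivector}

Let $\fg$ be the Lie algebra of the group manifold and $\fk$ the subalgebra along the sources. We prove that a de Sitter solution with parallel sources in $d\geq4$ requires
\begin{equation}
d=4\ ,\quad p=6\ ,\quad (\fg,\fk)=\big(\so(4),\so(3)\big),\ \big(\so(3,1),\so(2,1)\big)\ {\rm or}\ \big(\so(2,2),\so(2,1)\big) \ . \label{main}
\end{equation}
Nothing is assumed about the basis, the metric, the fluxes or $\lambda$, beyond the ansatz of \cite{Andriot:2018ept}. Table \ref{tab} compares this with the previous situation. We do not prove the conjecture in full: for the three pairs in \eqref{main}, we only exclude backgrounds with a rotational symmetry.

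\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
$d$ & $p$ & Before this work & After this work\\
\hline\hline
4 & 4 & open for $0<\lambda<1$ & excluded\\ \hline
4 & 5 & open for $0<\lambda<1$ & excluded\\ \hline
4 & 6 & open for $0<\lambda<1$ & excluded, except for the pairs \eqref{main}\\ \hline
5 & 5, 6 & open & excluded\\ \hline
6 & 6 & open & excluded\\ \hline
\end{tabular}
\caption{Existence of de Sitter solutions with parallel sources on group manifolds.}\label{tab}
\end{table}

The proof uses information that the usual traces miss: the Jacobi identity, the unsourced Bianchi identities, the $B$-field equation and individual components of the Einstein equation. In Section \ref{sec:eq} we organize it by a formal T-duality along the transverse directions. The background becomes a Lie algebra $\fh$, a closed three-form $G$ and an invariant trivector $R$, subject to one matrix equation. Fluxes acting by wedge products and contractions are familiar from \cite{Shelton:2006fd}, and isotropic vacua were sorted by their flux algebra in \cite{Font:2008vd, deCarlos:2009fq}. Our additional step is to show that de Sitter requires $R$ to be non-degenerate. The normal forms of trivectors \cite{Hitchin:2000jd, Bures:2004, Bryant:2005} then restrict $\fh$ without any symmetry assumption. We derive the no-go theorems in Section \ref{sec:nogo} and discuss them in Section \ref{sec:ccl}.

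\section{The equations, the Bianchi identities and the dual algebra}\label{sec:eq}

\subsection{Ansatz and 10d equations}\label{sec:ansatz}

The 10d space-time is the product of a $d$-dimensional maximally symmetric space-time and a group manifold of dimension $D=10-d$, with $(d,p)$ in the range \eqref{range}. The dilaton is constant, $e^\phi=g_s$. We use an orthonormal left-invariant coframe with $\d e^I=-\frac12 f^I{}_{JK}\,e^J\w e^K$, and sum all repeated indices. Compactness enters only through unimodularity, $f^I{}_{IJ}=0$. The Ricci tensor is then
\begin{equation}
2\Ric_{IJ}=-\kappa_{IJ}-f^K{}_{LI}f^K{}_{LJ}+\tfrac12 f^I{}_{KL}f^J{}_{KL}\ ,\qquad \kappa_{IJ}=f^K{}_{LI}f^L{}_{KJ}\ , \label{Ricci}
\end{equation}
where $\kappa$ is the Killing form.

The sources are smeared, space-filling $O_p/D_p$, and include an $O_p$. We split $I=(i,a)$, with $i,j,k$ along the sources and $a,b,c$ along the $9-p$ transverse directions. Flux components are constant. The orientifold projection leaves \cite{Andriot:2018ept}
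\begin{equation}
f^k{}_{ij}\ ,\quad f^b{}_{ia}\ ,\quad f^i{}_{ab}\ ,\qquad H_{ija}\ ,\quad H_{abc}\ ,\qquad F^{(n)}_{6-p+2n}\quad (0\leq n\leq3)\ , \label{proj}
\end{equation}
where $F_q^{(n)}$ is the part of the RR flux $F_q$ with $n$ parallel legs. Space-time filling fluxes are represented by their internal duals. We define
\begin{equation}
F=g_s\sum_q F_q\ ,\qquad T=g_s\frac{T_{10}}{p+1}\ ,\qquad V=\frac{2}{d}\,\Ric_d\ ,
\end{equation}
with $T_{10}$ the trace of the source energy-momentum tensor. A de Sitter solution has $V>0$. We write $\langle\,,\rangle$ for the scalar product in which the monomials $e^{I_1}\w\dots\w e^{I_q}$, $I_1<\dots<I_q$, are orthonormal. For a form or a multivector $A$, we set $|A|^2=\langle A,A\rangle$ and $A^2_{IJ}=\langle\iota_IA,\iota_JA\rangle$.

We need the following equations of motion:
\begin{align}
T&=|F|^2+2V\ , \label{ext}\\
d\cdot V&=-2\Ric_D+|H|^2-T\ , \label{dil}\\
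2\Ric_{ij}&=H^2_{ij}+F^2_{ij}+V\delta_{ij}\ , \label{Epar}\\
2\Ric_{ab}&=H^2_{ab}+F^2_{ab}+(V-T)\delta_{ab}\ , \label{Eperp}\\
0&=\langle H,\d B\rangle+\langle F,B\w F\rangle\quad \mbox{for any constant two-form }B\ . \label{Beom}
\end{align}
The first two are the external Einstein and dilaton equations, in the forms (2.15) and (2.11) of \cite{Andriot:2022xjh}. The next two are internal components of the trace-reversed Einstein equations (2.5) and (2.6) of that reference. We have eliminated the term proportional to the 10d metric using the external components, after which space-time filling fluxes enter like the others. The last one is the $B$-field equation \cite{Andriot:2019wrs}, integrated against $B$. It states that $|H|^2+|F|^2$ is stationary under $\delta H=\d B$, $\delta F=B\w F$.

With $\d_H=\d-H\w$, the Jacobi and Bianchi identities read
\begin{equation}
\d_H^2=0\ ,\qquad \d_HF=T\,\vol_\bot\ . \label{BI}
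\end{equation}
A $p$-dependent sign has been absorbed in the orientation of the transverse volume form $\vol_\bot$.

From now on we assume $V>0$, so $T>0$ by \eqref{ext}. Applying $\d_H$ to the second identity in \eqref{BI} gives $\d\vol_\bot=0$. Together with unimodularity, this yields
\begin{equation}
f^a{}_{ia}=0\ ,\qquad f^k{}_{ik}=0\ . \label{traces}
\end{equation}

\subsection{From the Bianchi identities to the dual algebra}

We exchange wedge products and contractions along the transverse directions, by defining
\begin{equation}
\theta^i=e^i\w\ ,\quad \theta^a=\iota_a\ ,\qquad \bt_i=\iota_i\ ,\quad \bt_a=e^a\w\ .
\end{equation}
These operators obey $\{\bt_I,\theta^J\}=\delta_I^J$, with $\bt_I$ the adjoint of $\theta^I$, and $\bt_I\vol_\bot=0$. Any constant form is thus a polynomial in the $\theta^I$ acting on $\vol_\bot$. The flux $F^{(n)}_{6-p+2n}$ has $n$ parallel legs and lacks $3-n$ transverse ones, so its polynomial is cubic for every $n$:
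\begin{equation}
F=G\,\vol_\bot\ ,\qquad G=\tfrac16 G_{IJK}\,\theta^I\theta^J\theta^K\ ,\qquad |G|^2=|F|^2\ .
\end{equation}
On constant forms, $\d=-\frac12f^I{}_{JK}\,e^J\w e^K\w\iota_I$. Using \eqref{proj}, and \eqref{traces} to reorder one term, we obtain
\begin{equation}
\d_H=\cQ+{\cal P}\ ,\qquad \cQ=-\tfrac12Q^K{}_{IJ}\,\theta^I\theta^J\bt_K\ ,\qquad {\cal P}=-\tfrac16R^{IJK}\,\bt_I\bt_J\bt_K\ .
\end{equation}
Up to antisymmetry, the non-zero components are
\begin{equation}
Q^k{}_{ij}=f^k{}_{ij}\ ,\quad Q^a{}_{ib}=-f^b{}_{ia}\ ,\quad Q^a{}_{ij}=H_{ija}\ ,\qquad R^{iab}=f^i{}_{ab}\ ,\quad R^{abc}=H_{abc}\ . \label{dict}
\end{equation}
This is only a change of variables: we do not need a T-dual string background to exist.

We now split \eqref{BI} by degree in $\theta$. First, $\cQ^2=0$, so the $Q^K{}_{IJ}$ are the structure constants of a $D$-dimensional Lie algebra $\fh$, whose exterior derivative is $\cQ$. It is unimodular by \eqref{traces}, and we give it the metric $\delta_{IJ}$. The directions $a$ span an abelian ideal $\fa$, with
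\begin{equation}
\dim\fa=9-p\geq3\ ,\qquad R\in\Lambda^2\fa\w\fh\ . \label{ideal}
\end{equation}
Second, $\{\cQ,{\cal P}\}=0$. After normal ordering, its $\theta\bt^3$ and $\bt^2$ terms vanish separately:
\begin{equation}
Q^{[I}{}_{LM}R^{JK]M}=0\ ,\qquad S_{IJ}\equiv\tfrac12Q^I{}_{KL}R^{KLJ}\ \ \mbox{is symmetric.} \label{inv}
\end{equation}
The first relation says that \emph{the trivector $R\in\Lambda^3\fh$ is invariant under the adjoint action}. Finally, the RR Bianchi identity becomes
\begin{equation}
\cQ\,G=0\ ,\qquad \langle R,G\rangle=T\ , \label{closed}
\end{equation}
so $G$ is a closed three-form on $\fh$.

The only non-zero components of $S$ are $S_{ab}=-f^c{}_{ia}f^i{}_{cb}=-\frac12\kappa_{ab}$. Its trace is related to the ratio \eqref{lambda} by
\begin{equation}
E\equiv S_{II}=\tfrac12\,\lambda\, f^i{}_{ab}f^i{}_{ab}\ .
\end{equation}

\subsection{The dual Einstein equation and its traces}

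Let $\hR_{IJ}$ be the Ricci tensor of $\fh$, given by \eqref{Ricci} with $f\to Q$, and $\hR$ its trace. From \eqref{dict} we find
\begin{equation}
\begin{aligned}
2\hR_{ij}&=2\Ric_{ij}-\tfrac12f^i{}_{ab}f^j{}_{ab}-H_{ika}H_{jka}\ , & R^2_{ij}&=\tfrac12f^i{}_{ab}f^j{}_{ab}\ ,\\
2\hR_{ab}&=f^c{}_{ia}f^c{}_{ib}-f^a{}_{ic}f^b{}_{ic}+\tfrac12H_{ija}H_{ijb}\ , & R^2_{ab}&=f^i{}_{ca}f^i{}_{cb}+\tfrac12H_{acc'}H_{bcc'}\ ,\\
2\hR_{ia}&=\tfrac12f^i{}_{jk}H_{jka}-f^a{}_{jc}H_{ijc}\ , & R^2_{ia}&=\tfrac12f^i{}_{bc}H_{abc}\ .
\end{aligned}
\end{equation}
We combine these, and compute $G^2_{IJ}=\langle\bt_IF,\bt_JF\rangle$:
\begin{equation}
\begin{aligned}
(2\hR+R^2-2S)_{ij}&=2\Ric_{ij}-H^2_{ij}\ , & G^2_{ij}&=F^2_{ij}\ ,\\
(2\hR+R^2-2S)_{ab}&=-2\Ric_{ab}+H^2_{ab}\ , & G^2_{ab}&=|F|^2\delta_{ab}-F^2_{ab}\ ,\\
(2\hR+R^2-2S)_{ia}&=-\langle H,\d(e^i\w e^a)\rangle\ ,\quad & G^2_{ia}&=\langle F,e^i\w e^a\w F\rangle\ .
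\end{aligned}
\end{equation}
Given \eqref{ext}, the equations \eqref{Epar}, \eqref{Eperp} and \eqref{Beom} are therefore the three blocks of
\begin{equation}
\boxed{\ V\delta_{IJ}=2\hR_{IJ}+R^2_{IJ}-G^2_{IJ}-2S_{IJ}\ } \label{master}
\end{equation}
This is a tensor equation on $\fh$. We may use it in any orthonormal basis, including one that mixes parallel and transverse directions.

We also need some scalar relations. The trace of \eqref{Ricci} gives $-2\Ric_D+|H|^2=-2\hR+|R|^2-2E$. The dilaton equation \eqref{dil}, combined with \eqref{ext}, and the trace of \eqref{master} then read
\begin{equation}
(d+2)V=-2\hR+|R|^2-|G|^2-2E\ ,\qquad (10-d)V=2\hR+3|R|^2-3|G|^2-2E\ .
\end{equation}
They are equivalent to
\begin{align}
|R|^2-|G|^2&=-2\hR-(d-4)V\ , \label{s1}\\
(d-1)V&=-2\hR-E\ . \label{s2}
\end{align}
Using $\langle R,G\rangle=T=|G|^2+2V$, we deduce
\begin{equation}
E=V+|R-G|^2>0\ . \label{s3}
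\end{equation}
For $d=4$, this reproduces the identity behind the requirement $\lambda>0$ of \cite{Andriot:2018ept}. It implies that $R\neq0$ and that $\fh$ is not abelian.

\section{Invariant trivectors, no-go theorems and the remaining algebras}\label{sec:nogo}

\subsection{Three general constraints}\label{sec:three}

We will sum the diagonal entries of \eqref{master} with weights $w_I$, in a suitable orthonormal basis. In such a sum, the square of a component $R^{IJK}$ with $I<J<K$ has coefficient $w_I+w_J+w_K$, and the square of $G_{IJK}$ has the opposite one. The signs of Ricci curvatures used below are standard \cite{Milnor:1976}, and are read directly from \eqref{Ricci}.

\paragraph{Abelian ideals.} Let $\fb$ be any abelian ideal with $R\in\Lambda^2\fb\w\fh$, and trace \eqref{master} over $\fb^\bot\neq0$. A non-zero $R^{KLJ}$ with $J$ along $\fb^\bot$ has $K,L$ along $\fb$, where the bracket vanishes. So $S$ does not contribute. The $R$ term is at most $|R|^2$. The $G$ term is at most $-|G|^2+|G_\fb|^2$, where $G_\fb$ is the restriction of $G$ to $\fb$.

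The Killing form vanishes on $\fb$, and the trace of $2\hR_{IJ}$ over $\fb$ reduces to $\frac12\sum(Q^K{}_{IJ})^2\geq0$, with $K$ along $\fb$ and $I,J$ along $\fb^\bot$. Its trace over $\fb^\bot$ is thus at most $2\hR$. With \eqref{s1}, we get $(\dim\fb^\bot+d-4)\,V\leq|G_\fb|^2$. A de Sitter solution therefore requires
\begin{equation}
G_\fb\neq0\quad\mbox{for every abelian ideal $\fb$ with }R\in\Lambda^2\fb\w\fh\ . \label{C1}
\end{equation}
For $\fb=\fa$, this is the known condition $F_{6-p}\neq0$ \cite{Wrase:2010ew, Andriot:2016xvq}. The gain is that $\fh$ can have other such ideals. We also note that $G_\fb$ is invariant under the adjoint action of $\fh$. This is the equation $\cQ G=0$, evaluated on one vector of $\fh$ and three of $\fb$.

\paragraph{The support of $R$.} Let $\fs$ be the smallest subspace with $R\in\Lambda^3\fs$. It has dimension at least 3, and it is an ideal because $R$ is invariant. Suppose that a unit vector $x$ is orthogonal to $\fs+[\fh,\fh]$. Then $R^2_{xx}=S_{xx}=0$, and \eqref{master} gives
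\begin{equation}
V=-\tfrac12{\rm Tr}\big({\rm ad}_x+{\rm ad}_x^T\big)^2-G^2_{xx}\leq0\ .
\end{equation}
So there is no such $x$, and $\fh/\fs$ equals its own derived algebra. Having dimension at most 3, it is either zero, or simple of dimension 3. In the second case, $\dim\fs=3$ and the abelian ideal $\fa$ projects to zero in $\fh/\fs$. Then $\fs=\fa$ by \eqref{ideal}, so $S=0$, which contradicts \eqref{s3}. A de Sitter solution therefore requires
\begin{equation}
\mbox{$R$ to be non-degenerate, meaning }\fs=\fh\ . \label{C2}
\end{equation}

\paragraph{Two-step nilpotent algebras.} Suppose that a central subspace $\fz$ satisfies
\begin{equation}
[\fh,\fh]\subset\fz\ ,\qquad 3\dim\fz\leq D\ ,\qquad R\in\fz\w\Lambda^2\fh\ ,\qquad G(\fz,\fz,\cdot)=0\ . \label{C3}
\end{equation}
We take weight $1$ on $\fz^\bot$ and $-2$ on $\fz$. Every component of $R$ has at least one leg along $\fz$, and every component of $G$ has at most one. Both contributions are then non-positive. The traces of $2\hR_{IJ}$ over $\fz^\bot$ and $\fz$ are $4\hR$ and $-2\hR$, and $S$ is supported on $\fz$. With \eqref{s2}, we obtain
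\begin{equation}
(D-3\dim\fz)\,V\leq8\hR+4E=-4(d-1)V\ .
\end{equation}
So \eqref{C3} forbids a de Sitter solution.

\subsection{No-go theorem in five and six dimensions}

For $d=6$, $\fh$ has dimension 4. Every trivector is then decomposable, and \eqref{C2} fails.

For $d=5$, a non-degenerate trivector is dual to a two-form of rank 4. Let $u$ span the kernel of this two-form. Then $R=u\w\Omega$, with $\Omega$ a non-degenerate bivector on $\fh/\bR u$. The line $\bR u$ is determined by $R$, so it is an ideal: $[x,u]=\chi(x)\,u$. Since $R$ is invariant, ${\rm ad}_x$ multiplies $\Omega$ by $-\chi(x)$, and thus has trace $-2\chi(x)$ on the quotient. Unimodularity gives $\chi=0$.

It follows that $u$ is central and that the symplectic form $\omega=\Omega^{-1}$ on the quotient is invariant. Then $\omega([x,y],y')$ is antisymmetric in $x,y$ and symmetric in $y,y'$, so it vanishes. Hence $[\fh,\fh]\subset\bR u$, and $\fz=\bR u$ satisfies \eqref{C3}. For the ansatz of Section \ref{sec:ansatz}, we conclude
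\begin{equation}
\boxed{\mbox{No-go:}}\quad\mbox{Parallel sources admit no de Sitter solution in $d=5$ or $d=6$.} \label{nogo56}
\end{equation}

\subsection{No-go theorem in four dimensions}

We turn to $D=6$. There are three $GL(6,\bR)$ orbits of non-degenerate trivectors \cite[Proposition 12]{Bryant:2005}. In a suitable basis $u_\alpha,v_\alpha$, $\alpha=1,2,3$, which need not be orthonormal, they are represented by
\begin{equation}
R=u_1\w v_2\w v_3+v_1\w u_2\w v_3+v_1\w v_2\w u_3+\epsilon\,u_1\w u_2\w u_3\ ,\qquad\epsilon=1,-1,0\ . \label{normal}
\end{equation}
For $\epsilon=1$, $R$ is a sum of two decomposable trivectors, built on the $u_\alpha\pm v_\alpha$. For $\epsilon=-1$, it is the real part of a complex decomposable one. Following \cite{Hitchin:2000jd, Bures:2004}, we define an endomorphism $J$ of $\fh$ by
\begin{equation}
x\w\iota_\xi R\w R=-2\,\xi(Jx)\ u_1\w u_2\w u_3\w v_1\w v_2\w v_3\ ,\qquad x\in\fh\ ,\ \xi\in\fh^*\ . \label{defJ}
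\end{equation}
One finds $Ju_\alpha=v_\alpha$ and $Jv_\alpha=\epsilon\,u_\alpha$. The adjoint action preserves $R$ and, by unimodularity, the volume. It therefore commutes with $J$:
\begin{equation}
[x,Jy]=J[x,y]\ ,\qquad J^2=\epsilon\ .
\end{equation}
So $\fh$ is a three-dimensional Lie algebra over the ring $\bA=\bR\oplus\bR J$.

The normal form also gives $R(J^T\xi,\xi',\cdot)=R(\xi,J^T\xi',\cdot)$, hence $R(\xi,J^T\xi,\cdot)=0$. Let $t_1,t_2,t_3$ be any basis of $\fh$ over $\bA$. In the real basis $(t_\alpha,Jt_\alpha)$, if $\xi$ is dual to $Jt_\alpha$, then $J^T\xi$ is dual to $t_\alpha$. Thus no component of $R$ has two legs in the same $\bA t_\alpha$:
\begin{equation}
R\in\bA t_1\w\bA t_2\w\bA t_3\ . \label{legs}
\end{equation}

We can now list the possible $\fh$. The real unimodular Lie algebras of dimension 3 are \cite{Milnor:1976}
\begin{equation}
\bR^3\ ,\quad\heis\ ,\quad\mathfrak{iso}(2)\ ,\quad\mathfrak{iso}(1,1)\ ,\quad\so(3)\ ,\quad\so(2,1)\ .
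\end{equation}
The Heisenberg algebra $\heis$ has the single bracket $[t_1,t_2]=t_3$. We write $\fe$ for either $\mathfrak{iso}(2)$ or $\mathfrak{iso}(1,1)$. Its derived algebra is abelian and spanned by $t_1,t_2$, and ${\rm ad}_{t_3}$ acts on it with eigenvalues $\pm\mu\neq0$, imaginary or real.
\begin{itemize}
\item For $\epsilon=1$, the eigenspaces of $J$ are ideals, $\fh=\fh_+\oplus\fh_-$, and $R$ is a sum of volume trivectors of $\fh_+$ and $\fh_-$. If one factor were simple, $\fa$ would lie in the other, which contradicts $R\in\Lambda^2\fa\w\fh$. So each factor is $\bR^3$, $\heis$ or $\fe$.
\item For $\epsilon=-1$, $\fh$ is a complex unimodular Lie algebra of dimension 3. It is not simple, since it contains $\fa$. So $\fh=\fl\otimes\bA$ with $\fl=\bR^3$, $\heis$ or $\fe$.
\item For $\epsilon=0$, $\fb=J\fh$ is an abelian ideal of dimension 3, with $R\in\Lambda^2\fb\w\fh$. By \eqref{C1}, $G_\fb$ is a volume form on $\fb$. Then $\fl=\{x\,|\,G(x,\fb,\fb)=0\}$ is a complement of $\fb$. Evaluating $\cQ G=0$ on $x,y\in\fl$ and two vectors of $\fb$ gives $G([x,y],\fb,\fb)=0$, so $\fl$ is a subalgebra. Hence $\fh=\fl\otimes\bA$, with $\fl$ unimodular.
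\end{itemize}
The abelian algebra is excluded by \eqref{s3}. Four solvable cases are left, and we treat them in turn.

\paragraph{Case $\fh=\heis\otimes\bA$.} This includes $\heis\oplus\heis$, for $\epsilon=1$. The derived algebra $\fz=\bA t_3$ is central and has dimension 2, and $R\in\fz\w\Lambda^2\fh$ by \eqref{legs}. For $y\in\fz$, the equation $\cQ G=0$ on $(t_1,t_2,Jt_1,y)$ reads
\begin{equation}
G(t_3,Jt_1,y)=G(Jt_3,t_1,y)\ .
\end{equation}
Taking $y=t_3$ and $y=Jt_3$ shows that $G(t_3,Jt_3,\cdot)$ vanishes on $\bA t_1$. The same argument applies to $\bA t_2$. So \eqref{C3} holds, and there is no de Sitter solution.

\paragraph{Case $\fh=\fe\otimes\bA$.} The ideal $\fb=\bA t_1\oplus\bA t_2$ is abelian, and $R\in\Lambda^2\fb\w\fh$ by \eqref{legs}. The eigenvalues of ${\rm ad}_{t_3}$ on $\fb$ are $\mu,\mu,-\mu,-\mu$. No three of them sum to zero, so the invariant three-form $G_\fb$ vanishes. This violates \eqref{C1}.

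\paragraph{Case $\fh=\fe\oplus\fh_-$, with $\fh_-$ solvable.} Consider the linear form $U(y)=G(t_1,t_2,y)$ on $\fh_-$. The equation $\cQ G=0$ on $(t_1,t_2,y,y')$ gives $U([y,y'])=0$. We can thus choose a plane $\fb_-\subset\fh_-$ with
\begin{equation}
[\fh_-,\fh_-]\subset\fb_-\subset\ker U\ .
\end{equation}
In $\bR^3$, $\heis$ and $\fe$, any plane containing the derived algebra is an abelian ideal. So $\fb=[\fe,\fe]\oplus\fb_-$ is an abelian ideal of $\fh$, and $R\in\Lambda^2\fb\w\fh$. The eigenvalues of ${\rm ad}_{t_3}$ on $\fb$ are $\mu,-\mu,0,0$. By invariance, the only possible components of $G_\fb$ are $G(t_1,t_2,y)$ with $y\in\fb_-$, and they vanish by construction. This violates \eqref{C1} again.

\paragraph{Case $\fh=\heis\oplus\bR^3$.} The center has dimension 4. We choose an orthonormal basis with directions $1,2$ orthogonal to the center, direction $3$ along $[\fh,\fh]$, and directions $m,n=4,5,6$ completing the center. The only structure constant is $Q^3{}_{12}=q$, and we can take $q>0$.

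The volume trivector of $\heis$ has a leg along $3$, and that of $\bR^3$ has all its legs in the center. The possible components of $R$ are therefore
\begin{equation}
R^{123}=r\ ,\qquad R^{13m}\ ,\quad R^{23m}\ ,\quad R^{3mn}\ ,\quad R^{456}\ .
\end{equation}
The equation $\cQ G=0$ on the directions $(1,2,m,n)$ gives $G_{3mn}=0$. Furthermore,
\begin{equation}
2\hR_{IJ}=q^2\,{\rm diag}(-1,-1,1,0,0,0)\ ,\qquad S_{IJ}=qr\,{\rm diag}(0,0,1,0,0,0)\ .
\end{equation}
Equations \eqref{s3} and \eqref{s2} give $qr>0$ and $3V=q(q-r)$, so $0<r<q$.

We now take the weights $(1,1,-1,0,0,0)$. The only component of $R$ with positive total weight is $R^{123}$. The only components of $G$ with negative total weight are the $G_{3mn}$, which vanish. Hence
\begin{equation}
V\leq-3q^2+r^2+2qr=(r-q)(r+3q)<0\ ,
\end{equation}
which is a contradiction.

\medskip

One entry of the list survives. A de Sitter solution must have
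\begin{equation}
\epsilon=0\ ,\qquad\fh=\fl\oplus J\fl\ ,\qquad\fl=\so(3)\ {\rm or}\ \so(2,1)\ . \label{left}
\end{equation}

\subsection*{Consequences for the group manifold}

It remains to translate \eqref{left} back to $\fg$. The radical of $\fh$ is $J\fl$. It is irreducible under $\fl$, so it is the only non-zero abelian ideal, and $\fa=J\fl$. This gives $p=6$ and $\fk\simeq\fh/\fa\simeq\fl$. By \eqref{dict}, the transverse directions of $\fg$ carry the representation of $\fk$ dual to $\fa$, which is the adjoint one.

The $f^i{}_{ab}$ then define a $\fk$-equivariant map $\Lambda^2\fk\to\fk$, which is non-zero since $E>0$. By Schur's lemma, it is a multiple of the bracket of $\fk$. Depending on the sign of this multiple, either $\fg=\fk\oplus\fk$ with $\fk$ embedded diagonally, or $\fg=\fk\otimes\mathbb{C}\simeq\so(3,1)$. For $(\so(3,1),\so(3))$, the Killing form is positive on the transverse directions, so $E=-\frac12\kappa_{aa}<0$, which is excluded. The three other pairs are those of \eqref{main}. For the ansatz of Section \ref{sec:ansatz} in $d=4$, we have proved
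\begin{align}
\boxed{\mbox{No-go:}}\quad&\mbox{Parallel sources with $p=4$ or $p=5$ admit no de Sitter solution.} \label{nogo45}\\[4pt]
\boxed{\mbox{No-go:}}\quad&\mbox{Parallel sources with $p=6$ admit no de Sitter solution, unless} \nn\\
&(\fg,\fk)=(\so(4),\so(3)),\ (\so(3,1),\so(2,1))\ {\rm or}\ (\so(2,2),\so(2,1))\ . \label{nogo6}
\end{align}
Every algebra that is not semi-simple is thus excluded, whatever the metric. This covers all solvmanifolds, and all direct or semi-direct sums of a simple and a solvable algebra. For instance, the solvmanifold example left undecided in Appendix B of \cite{Andriot:2018ept} has $\fh=\heis\oplus\bR^3$. The exclusion of semi-simple algebras in that paper assumes fully antisymmetric structure constants, which restricts the metric, so it does not dispose of the three pairs above.

For these pairs, we obtain a partial result in Appendix \ref{ap:rot}. By a rotation, we mean the adjoint action of an element of a compact one-parameter subgroup generated by $\fk$. We show
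\begin{equation}
\boxed{\mbox{No-go:}}\quad\mbox{No de Sitter solution is invariant under a rotation of order 3 or more.} \label{nogorot}
\end{equation}
This contains the absence of de Sitter solutions in the $SO(3)$-invariant sector \cite{Dibitetto:2011gm}. It extends it to axially symmetric backgrounds, including those on the two non-compact algebras.

\section{Summary and swampland discussion}\label{sec:ccl}

We have studied de Sitter solutions of type II supergravities on group manifolds, with constant fluxes and smeared parallel sources. The Einstein and $B$-field equations combine into the matrix equation \eqref{master} on a dual Lie algebra. A positive curvature forces this algebra to preserve a non-degenerate trivector, and few algebras do. This led to the no-go theorems \eqref{nogo56}, \eqref{nogo45} and \eqref{nogo6}.

Together with the earlier exclusions outside the range \eqref{range}, they establish conjecture 1 of \cite{Andriot:2019wrs} for this ansatz in all $d\geq5$, and in $d=4$ for all $p\neq6$. For $p=4,5$, the window $0<\lambda<1$ of \cite{Andriot:2018ept} contains no solution, and neither does the stability island inside it. The same holds for $p=6$ away from three algebras. The class $s_4$ of \cite{Andriot:2022way}, whose sources are necessarily parallel and whose de Sitter entry was left open there, is also settled.

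The conjecture remains open for the three pairs \eqref{main}, with backgrounds having less symmetry than in \eqref{nogorot}. Our general method stops there because the dual algebra has no abelian ideal other than $\fa$. We have not determined the stability of such hypothetical solutions either. Any counter-example within the ansatz has to be found among them. Localized sources, non-constant fluxes, anti-branes, $N\!S_5$-branes and Kaluza--Klein monopoles are outside our analysis.

These results agree with the de Sitter swampland conjecture \cite{Obied:2018sgi}, although we have only excluded critical points and have not bounded the slope of the potential. It was suggested in \cite{Andriot:2018ept} that the sourced Bianchi identity acts as a quantum gravity constraint on the 4d theory. Here the unsourced identities are just as important, since they make $R$ invariant and $G$ closed. They also select which combination of equations yields the obstruction. This combination depends on the fluxes, and generally involves off-diagonal metric and $B$-field fluctuations. Those lie outside the three scalar fields used in \cite{Andriot:2018ept}.

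\begin{appendix}

\section{The remaining algebras with a rotational symmetry}\label{ap:rot}

We prove \eqref{nogorot}. Under the $SO(2)$ containing the rotation, all components of the metric and fluxes have charge $0$, $\pm1$ or $\pm2$. Invariance under a rotation of order 3 or more thus implies invariance under the whole $SO(2)$. In this appendix only, we use the RR equations of motion \cite{Andriot:2019wrs}, namely $\langle F,\d_HC\rangle=0$ for all constant forms $C$. They state that $G$ is orthogonal to $\cQ$-exact forms, and that $R\w G=0$, with indices lowered by $\delta_{IJ}$. We omit wedge symbols below.

\subsection*{The invariant ansatz}

We take orthonormal bases $Y_\alpha$ of $\fa^\bot$ and $X_\alpha$ of $\fa$, with duals $y^\alpha,x^\alpha$, and with $\alpha=1$ along the rotation axis. The equations are homogeneous, so by \eqref{C1} we can set $G(X_1,X_2,X_3)=1$. After an orthogonal change of the $Y_\alpha$,
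\begin{equation}
R=r\,Y_1X_2X_3+s\,(X_1Y_2X_3+X_1X_2Y_3)+z\,X_1X_2X_3\ ,\qquad r,s>0\ .
\end{equation}
By \eqref{defJ}, $J$ maps $Y_1,Y_2,Y_3$ to $X_1/r,\,X_2/s,\,X_3/s$, up to a common factor. The $SO(2)$-invariant brackets that commute with $J$ and preserve $R$ are
\begin{equation}
\begin{aligned}
[Y_2,Y_3]&=mY_1+\eta X_1\ , & [Y_2,X_3]&=MX_1\ , & [X_2,Y_3]&=MX_1\ ,\\
[Y_3,Y_1]&=nY_2+\eta'X_2\ , & [X_3,Y_1]&=nX_2\ , & [Y_3,X_1]&=\tau X_2\ ,\\
[Y_1,Y_2]&=nY_3+\eta'X_3\ , & [Y_1,X_2]&=nX_3\ , & [X_1,Y_2]&=\tau X_3\ ,
\end{aligned}
\end{equation}
with $M=ms/r$ and $\tau=nr/s$. Both are non-zero, since $\fk$ is simple.

With $\varphi=y^2x^3+x^2y^3$ and $\psi=y^2x^2+y^3x^3$, the general invariant three-form is
\begin{equation}
G=x^{123}+b\,y^1x^{23}+\beta\,x^1\varphi+g_0\,y^{123}+g_1\,x^1y^{23}+g_2\,y^1\varphi+(g_3x^1+g_4y^1)\psi\ .
\end{equation}
The identities \eqref{closed} give $\tau g_4=\eta'g_3$, and
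\begin{equation}
\eta'=\tau b\ ,\qquad\eta+mb=2M\beta\ ,\qquad T=z+rb+2s\beta\ . \label{Aclosed}
\end{equation}
We have the exact forms
\begin{equation}
\cQ x^{23}=(\tau x^1+\eta'y^1)\psi\ ,\quad\cQ\psi=2(\tau x^1+\eta'y^1)y^{23}\ ,\quad\cQ(y^1x^1)=\eta y^{123}-mx^1y^{23}+My^1\varphi\ .
\end{equation}
Orthogonality to the first gives $g_3=g_4=0$. Orthogonality to the other two, and $R\w G=0$, give
\begin{equation}
g_1=-bg_0\ ,\qquad\eta g_0-mg_1+2Mg_2=0\ ,\qquad-zg_0+rg_1+2sg_2=0\ .
\end{equation}
Eliminating $g_1,g_2$ and using \eqref{Aclosed} leaves $MTg_0=0$. So $g_0=g_1=g_2=0$.

\subsection*{The equations}

We set $c=\tau^2(1+b^2)$, and find $E=2Ms+4\tau s$ and $-2\hR=m^2+\eta^2+2M^2+2c-8\tau M$. The components $Y_1Y_1$, $Y_2Y_2$, $Y_1X_1$ and $Y_2X_2$ of \eqref{master} are
\begin{align}
V&=m^2+r^2-(1+2\tau^2)b^2\ , \label{A1}\\
V&=s^2-M^2+4\tau M-m^2-\eta^2-c-\beta^2\ , \label{A2}\\
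(1+2\tau^2)\,b&=zr+m\eta\ , \label{A3}\\
\beta&=zs-M\eta\ . \label{A4}
\end{align}
Using \eqref{s1}, its traces over $\{Y_1,X_1\}$, over $\{Y_2,X_2\}$ and over $\{Y_1,Y_2,Y_3\}$ become
\begin{align}
V&=m^2+\eta^2-2M(s-M)-4\tau M\ , \label{A5}\\
V&=c-2\tau(s+M)\ , \label{A6}\\
3V&=1-z^2-\eta^2-2\tau^2b^2\ . \label{A7}
\end{align}
We add \eqref{A2} to \eqref{A5}. We also subtract $b^2$ times \eqref{A7} from \eqref{A1}, and use \eqref{A3}. This gives
\begin{align}
(s-M)^2&=2V+c+\beta^2\ , \label{A8}\\
(1-3b^2)\,V&=(r-zb)^2+(m-b\eta)^2+2b^2c\ . \label{A9}
\end{align}
Thus $b^2\leq1/3$, while \eqref{A7} gives $|z|<1$ and $|\eta|<1$. Since $T>1$ by \eqref{ext}, we have $rb+2s\beta>0$, so $b$ and $\beta$ are not both zero. From \eqref{A3}, \eqref{A4} and \eqref{Aclosed},
\begin{equation}
z\,(rb+2s\beta)=(1+2\tau^2)b^2+2\beta^2+\eta^2>0\ .
\end{equation}
Therefore $0<z<1$.

\subsection*{The contradiction}

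Suppose first that $\tau>0$, and set $L=s+\max(M,0)$. We claim that $2\tau L<c<L^2$. For $M>0$, this follows from \eqref{A6} and \eqref{A8}. For $M<0$, \eqref{A5} gives $V>4\tau|M|$, so \eqref{A6} gives $c>2\tau s$, while \eqref{A2} gives $c<s^2$. The claim implies $c^2>4\tau^2L^2>4\tau^2c$, that is $b^2>3$. This contradicts $b^2\leq1/3$.

Suppose now that $\tau<0$. Then $E>0$ requires $M>0$, and \eqref{A2} gives $\ell\equiv s-M>0$. Hence $0<m<r$. By \eqref{A6}, $V>2|\tau|\ell$. Equation \eqref{A8} then gives $\ell>4|\tau|$, as well as
\begin{equation}
\ell-\beta\geq\frac{\ell^2-\beta^2}{2\ell}>\frac{V}{\ell}>2|\tau|\ .
\end{equation}
Equation \eqref{A5} reads $m^2+\eta^2=V+2M(\ell-2|\tau|)$. With \eqref{Aclosed}, we deduce
\begin{equation}
m^2+\eta^2>V\ ,\qquad m^2+\eta^2>V+\eta+mb\ . \label{A10}
\end{equation}
\begin{itemize}
\item If $\eta\leq0$, then $\beta>0$ by \eqref{A4}, and $mb>|\eta|$ by \eqref{Aclosed}. So $b>0$, and \eqref{A9} gives $m^2\leq(1-3b^2)V$. Then $m^2+\eta^2\leq m^2(1+b^2)\leq V$, which contradicts \eqref{A10}.
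\item If $\eta>0$, then $b>0$ by \eqref{A3}. Since $\eta<1$, \eqref{A10} gives $m(m-b)>V$, so $r>m>b$. But \eqref{A1} and \eqref{A3} give $V=m(m-b\eta)+r(r-bz)>m(m-b)$, which is a contradiction.
\end{itemize}
This proves \eqref{nogorot}.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{Obied:2018sgi} G.~Obied, H.~Ooguri, L.~Spodyneiko and C.~Vafa, \emph{De Sitter space and the swampland}, arXiv:1806.08362.

\bibitem{Andriot:2026review} D.~Andriot, \emph{Dark energy from string theory: an introductory review}, arXiv:2603.25797.

\bibitem{Caviezel:2008tf} C.~Caviezel, P.~Koerber, S.~K\"ors, D.~L\"ust, T.~Wrase and M.~Zagermann, \emph{On the cosmology of type IIA compactifications on SU(3)-structure manifolds}, arXiv:0812.3551.

\bibitem{Danielsson:2011au} U.~H.~Danielsson, S.~S.~Haque, P.~Koerber, G.~Shiu, T.~Van Riet and T.~Wrase, \emph{De Sitter hunting in a classical landscape}, arXiv:1103.4858.

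\bibitem{Andriot:2022way} D.~Andriot, L.~Horer and P.~Marconnet, \emph{Charting the landscape of (anti-) de Sitter and Minkowski solutions of 10d supergravities}, arXiv:2201.04152.

\bibitem{Andriot:2019wrs} D.~Andriot, \emph{Open problems on classical de Sitter solutions}, arXiv:1902.10093.

\bibitem{Andriot:2022xjh} D.~Andriot and L.~Horer, \emph{(Quasi-) de Sitter solutions across dimensions and the TCC bound}, arXiv:2208.14462.

\bibitem{Maldacena:2000mw} J.~M.~Maldacena and C.~Nu\~nez, \emph{Supergravity description of field theories on curved manifolds and a no go theorem}, hep-th/0007018.

\bibitem{Hertzberg:2007wc} M.~P.~Hertzberg, S.~Kachru, W.~Taylor and M.~Tegmark, \emph{Inflationary constraints on type IIA string theory}, arXiv:0711.2512.

\bibitem{Wrase:2010ew} T.~Wrase and M.~Zagermann, \emph{On classical de Sitter vacua in string theory}, arXiv:1003.0029.

\bibitem{Andriot:2016xvq} D.~Andriot and J.~Bl{\aa}b\"ack, \emph{Refining the boundaries of the classical de Sitter landscape}, arXiv:1609.00385.

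\bibitem{VanRiet:2011yc} T.~Van Riet, \emph{On classical de Sitter solutions in higher dimensions}, arXiv:1111.3154.

\bibitem{Andriot:2018ept} D.~Andriot, \emph{New constraints on classical de Sitter: flirting with the swampland}, arXiv:1807.09698.

\bibitem{Dibitetto:2010rg} G.~Dibitetto, R.~Linares and D.~Roest, \emph{Flux compactifications, gauge algebras and de Sitter}, arXiv:1001.3982.

\bibitem{Dibitetto:2011gm} G.~Dibitetto, A.~Guarino and D.~Roest, \emph{Charting the landscape of ${\cal N}=4$ flux compactifications}, arXiv:1102.0239.

\bibitem{Shelton:2006fd} J.~Shelton, W.~Taylor and B.~Wecht, \emph{Generalized flux vacua}, hep-th/0607015.

\bibitem{Font:2008vd} A.~Font, A.~Guarino and J.~M.~Moreno, \emph{Algebras and non-geometric flux vacua}, arXiv:0809.3748.

\bibitem{deCarlos:2009fq} B.~de Carlos, A.~Guarino and J.~M.~Moreno, \emph{Flux moduli stabilisation, supergravity algebras and no-go theorems}, arXiv:0907.5580.

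\bibitem{Hitchin:2000jd} N.~Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, math/0010054.

\bibitem{Bures:2004} J.~Bure\v{s} and J.~Van\v{z}ura, \emph{Unified treatment of multisymplectic 3-forms in dimension 6}, math/0405101.

\bibitem{Bryant:2005} R.~L.~Bryant, \emph{Remarks on the geometry of almost complex 6-manifolds}, math/0508428.

\bibitem{Milnor:1976} J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv.\ Math.\ {\bf 21} (1976) 293.

\end{thebibliography}

\end{document}
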